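\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\dd{\mathrm{d}}
\newcommand\av[1]{\left\langle #1\right\rangle}

\title{On the exact recoil correction in the reduction of the two--charge problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The reduction of the relativistic problem of two point charges to a one--particle
problem is studied in time--symmetric electrodynamics. The term of first order in
the mass ratio is found to all orders in the coupling and in the velocity, both
for scattering and for bound orbits of any eccentricity. It is expressed through
a single integral of elementary functions. The formula is checked against known
results through the fifth order in the coupling. The sixth--order recoil term of
the scattering angle is obtained in closed form, and the equivalent static
potential is constructed.
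\end{abstract}

\section{Introduction}

In Newtonian mechanics the recoil of a force centre is taken into account by
the reduced mass. No such simple rule is known for relativistic charges, which
interact with a delay. The usual substitute is to solve the problem of a particle
of mass $m$ and energy $m\gamma$ in a fixed Coulomb field, and to assign to the
pair the energy
\begin{equation}
E=\sqrt{M^2+m^2+2Mm\gamma}\, . \label{map}
\end{equation}
This map goes back to Br\'ezin, Itzykson and Zinn-Justin~\cite{BIZ} and to
Todorov~\cite{Tod}, and it underlies the effective--one--body method~\cite{Buo}.
Arbuzov, Kopylova and Zhunisbayev~\cite{AKZ} arrived at it from the Maupertuis
principle in the rest frame of one particle, and proposed it as a general
reduction that includes recoil exactly.

The Coulomb problem with the map~(\ref{map}) misses a part of the recoil already
at first order in $m/M$. For the conservative dynamics, defined by the Fokker
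action~\cite{FWF}, the missing part has been studied order by order in the
coupling $\alpha$. The scattering angle was found at order $\alpha^3$ in
Ref.~\cite{Sak} and at orders $\alpha^4$ and $\alpha^5$ by Bern et
al.~\cite{Bern}. Bini and Damour~\cite{BD} obtained the order $\alpha^6$ through
the fourth order in the velocity. These results hold for any masses. Results to
all orders in $\alpha$ are available for $M=\infty$ (see Ref.~\cite{Bau} for a
recent treatment) and for Schild's circular orbits~\cite{Schild,Kha}. The
time--asymmetric version of the problem, with one light cone instead of two, is
integrable~\cite{Kun}. In gravity, the static potential has recently been
summed at first order in the mass ratio~\cite{Mon}.

Here we find the whole term of order $m/M$ for non--circular motion, without
expanding in $\alpha$ or in the velocity. We start from the recoil operator of
Cheung et al.~\cite{Che}, whose quantum counterpart is Shabaev's
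formula~\cite{Sha}. The new step is its exact evaluation. It rests on the
observation that a relativistic Coulomb orbit, seen from the centre along either
light cone, is governed by a Newtonian Kepler motion, and that the retarded and
advanced Kepler motions differ by a constant time shift.

Section~2 contains the reduction and its result,
Eqs.~(\ref{main}), (\ref{Delta2}) and (\ref{quad}). In Section~3 we apply it to
bound states, compare it with the known scattering angles, compute the order
$\alpha^6$, and construct the static potential. Section~4 gives the conclusions
and the limits of the result.

\section{The two--particle problem}

We use Gaussian units with $c=m=1$ and put $\alpha=-e_1e_2$, so that $\alpha>0$
means attraction. The angular momentum is assumed to satisfy $J>|\alpha|$. The
Fokker action for the light particle $\vec x(s)$ and the heavy particle
$\vec y(t)$ is
\begin{align}
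{\cal S}={}&-\int\sqrt{1-\dot{\vec x}^{\,2}}\,\dd s
-M\int\sqrt{1-\dot{\vec y}^{\,2}}\,\dd t \nonumber\\
&+\alpha\iint(1-\dot{\vec x}\cdot\dot{\vec y})\,
\delta\bigl((t-s)^2-|\vec x-\vec y|^2\bigr)\,\dd s\,\dd t . \label{fokker}
\end{align}
We work in the centre--of--mass system, where $\vec y=O(1/M)$, and drop terms of
order $M^{-2}$. Write $\vec x=r\vec n$ with $|\vec n|=1$,
$w=(1-\dot{\vec x}^{\,2})^{-1/2}$ and $\vec p=w\dot{\vec x}$. Apart from the rest
energy $M$, the action becomes
\begin{equation}
{\cal S}={\cal S}_0+\int\Bigl[\frac M2\dot{\vec y}^{\,2}
+\frac12\,\vec y\cdot(\vec F_++\vec F_-)\Bigr]\dd t,\qquad
{\cal S}_0=\int\Bigl(-\frac1w+\frac\alpha r\Bigr)\dd s . \label{S1}
\end{equation}
Here $\vec F_\pm$ are the retarded and advanced forces on a charge at rest at the
origin. They are given by the Heaviside--Feynman formula~\cite{Fey},
\[
\vec F_\pm=\alpha\Bigl[\frac{\vec n}{r^2}\pm r\frac{\dd}{\dd t}\frac{\vec n}{r^2}
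+\frac{\dd^2\vec n}{\dd t^2}\Bigr],\qquad t=s\pm r(s).
\]
The last relation defines the point $s$ at which a quantity with the label $\pm$
is taken. A dot on a variable of the light particle always means $\dd/\dd s$.
Since $\pm\dd r/\dd t=1-\dd s/\dd t$, on an arbitrary trajectory we have
\begin{equation}
\vec F_\pm=\frac{\dd\vec P_\pm}{\dd t}
+\Bigl(\dot{\vec p}+\frac{\alpha\vec n}{r^2}\Bigr)\frac{\dd s}{\dd t},\qquad
\vec P_\pm=-\vec p\pm\frac{\alpha\vec n}{r}+\frac{\alpha\dot{\vec n}}{1\pm\dot r}.
\label{P}
\end{equation}

The bracket in Eq.~(\ref{P}) is $-\delta{\cal S}_0/\delta\vec x$. Its contribution
to the action is therefore cancelled by the substitution
\[
\vec x(s)\to\vec x(s)+\tfrac12\bigl[\vec y(s+r)+\vec y(s-r)\bigr],
\]
which makes $\vec x$ a relative coordinate. The integrand in Eq.~(\ref{S1}) turns
into $M\dot{\vec y}^{\,2}/2-\dot{\vec y}\cdot\vec P$, where
$\vec P=(\vec P_++\vec P_-)/2$. Now $\vec y$ is cyclic, and its conjugate momentum
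$M\dot{\vec y}-\vec P$ is the total momentum. Setting it to zero gives the
one--particle action
\begin{equation}
{\cal S}={\cal S}_0-\frac1{2M}\int\vec P^{\,2}\,\dd t . \label{S2}
\end{equation}
This is the recoil operator of Refs.~\cite{Che,Sha} in the variables that we need.

Let $\vec Q=(\vec P_+-\vec P_-)/2$, so that
$\vec P^{\,2}=(\vec P_+^{\,2}+\vec P_-^{\,2})/2-\vec Q^{\,2}$. The first two terms
are local in $s$. Using $\dd t=(1\pm\dot r)\dd s$,
$\vec p\cdot\vec n=w\dot r$ and
$\vec p\cdot\dot{\vec n}=wr\dot{\vec n}^{\,2}$, we find
\[
\frac12\int(\vec P_+^{\,2}+\vec P_-^{\,2})\,\dd t
=\int\Bigl[p^2-\frac{2\alpha p^2}{wr}+\frac{\alpha^2}{r^2}
+\frac{\alpha^2\dot{\vec n}^{\,2}}{1-\dot r^2}\Bigr]\dd s .
\]
In terms of the Coulomb Hamiltonian $H_0=w-\alpha/r$,
\[
p^2-\frac{2\alpha p^2}{wr}+\frac{\alpha^2}{r^2}
=1-H_0^2+\{2H_0\,\vec x\cdot\vec p,\,H_0\}.
\]
The Poisson bracket is removed by the canonical transformation generated by
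$H_0\,\vec x\cdot\vec p/M$. This is a dilation combined with a shift along the
orbit. It preserves $J$, the radial period, the apsidal angle and the directions
of the asymptotes. The term $1-H_0^2$ changes the Hamiltonian into
$M+H_0+(1-H_0^2)/(2M)$, which is the expansion of Eq.~(\ref{map}) with
$H_0=\gamma$. Thus the map~(\ref{map}) accounts for the long--range part of the
recoil. What remains is the term $-\Delta/(2M)$ in the action, where
\begin{equation}
\Delta=\alpha^2\int\frac{\dot{\vec n}^{\,2}}{1-\dot r^2}\,\dd s
-\int\vec Q^{\,2}\,\dd t . \label{Delta}
\end{equation}

Consider first a bound motion, with radial period $T$ and angle $\Phi$ swept in
one period. The energy and the angular momentum are the Noether charges of time
shifts and rotations. Hence ${\cal S}+ET-J\Phi$, with ${\cal S}$ taken over one
period, is stationary with respect to the trajectory, $T$ and $\Phi$. This is the
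Maupertuis principle. It holds for a nonlocal action as well: over many periods,
a change of $T$ and $\Phi$ amounts to a time shift and a rotation of the far end,
and the other end terms stay bounded. The stationary value is the radial action
$I(E,J)$, with $T=\partial_EI$ and $\Phi=-\partial_JI$. By stationarity, its
first--order change is the perturbation evaluated on the unperturbed orbit. So
\begin{equation}
I(E,J)=I_0(\gamma,J)-\frac{\Delta(\gamma,J)}{2M},\qquad
\Phi(E,J)=\Phi_0(\gamma,J)+\frac1{2M}\frac{\partial\Delta}{\partial J}.
\label{main}
\end{equation}
Here $\gamma$ is defined by Eq.~(\ref{map}), $I_0$ and $\Phi_0$ refer to the fixed
Coulomb centre, and $\Delta$ is taken over one period of the Coulomb orbit.

The second formula also holds for scattering, with $\Delta$ taken over the whole
orbit and the deflection angle $\chi=\Phi-\pi$. Indeed, we shall see that
$\vec Q=O(t^{-2})$, so the extra force
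$\vec f=-(2M)^{-1}\delta\Delta/\delta\vec x$ decays as $|s|^{-3}$. It causes no net
change of $E$ or $J$, because $\Delta$ is invariant under time shifts and
rotations. The direction of the osculating pericentre is conjugate to $J$, and it
turns by $-\int\vec f\cdot\partial_J\vec x\,\dd s=\partial_J\Delta/(2M)$. This
integral converges since $\partial_J\vec x=O(|s|)$.

Now we evaluate $\Delta$. Put
\[
\gamma=\cosh\zeta,\qquad k=\sinh\zeta,\qquad \kappa=\sqrt{J^2-\alpha^2},\qquad
k^2B=\sqrt{\alpha^2+k^2J^2}.
\]
The Coulomb orbit, with polar angle $\varphi$ and radial momentum $p_r$, is
\begin{gather}
r=B\cosh\xi-\frac{\alpha\gamma}{k^2},\qquad
s=\frac{\gamma B}{k}\sinh\xi-\frac{\alpha\xi}{k^3},\qquad
rp_r=kB\sinh\xi, \label{orbit}\\
\frac{\kappa^2}{r}-\alpha\gamma+i\kappa p_r=k^2B\,e^{i\kappa\varphi/J}.
\label{phi}
\end{gather}
For bound orbits ($\alpha>0$, $0<\gamma<1$) the same formulas hold with imaginary
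$\zeta$, $k$ and $\xi$. Introduce
\begin{equation}
\rho(\xi)=B\cosh\xi-\frac{\alpha}{k^2},\qquad
\tau(\xi)=\frac Bk\sinh\xi-\frac{\alpha\xi}{k^3}. \label{kep}
\end{equation}
These describe a Newtonian Kepler motion in the time $\tau$. With a prime for
$\dd/\dd\tau$,
\begin{equation}
\rho'^{\,2}=k^2+\frac{2\alpha}{\rho}-\frac{J^2}{\rho^2}. \label{kepeq}
\end{equation}
The addition formulas for $\sinh$ and $\cosh$ give the basic identities
\begin{equation}
r(w\pm p_r)=\rho(\xi\pm\zeta),\qquad s\pm r=\tau(\xi\pm\zeta)\mp h, \label{key}
\end{equation}
where
\begin{equation}
h=\alpha g,\qquad g=\frac{\gamma k-\zeta}{k^3}
=\frac23-\frac{k^2}{5}+\frac{3k^4}{28}-\dots \label{g}
\end{equation}
Thus the retarded and advanced signals that meet at the centre at the time $t$
belong to one Kepler motion, at the times $\tau=t+h$ and $\tau=t-h$.

The first integral in Eq.~(\ref{Delta}) is now elementary. Since
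$|\dot{\vec n}|=J/(wr^2)$ and $r^2(w^2-p_r^2)=r^2+J^2$, its integrand is
$r^{-2}-(r^2+J^2)^{-1}$. The first term equals $J^{-1}(\gamma+\alpha/r)\dot\varphi$
and is integrated with Eq.~(\ref{phi}). For the second, Eq.~(\ref{key}) gives
$\dd\tau/\rho^2=\dd s/[r^2w(w\pm p_r)]$. The mean over the two signs is
$\dd s/(r^2+J^2)$, so the integral is $\Phi_N/J$, where $\Phi_N$ is the angle swept
in the Kepler motion. We obtain
\begin{equation}
\Delta=\alpha^2\Bigl[\frac{\gamma J\Phi_0+\alpha\,[p_r]}{\kappa^2}
-\frac{\Phi_N}{J}\Bigr]-\int\vec Q^{\,2}\,\dd t . \label{Delta2}
\end{equation}
For bound orbits $\Phi_0=2\pi J/\kappa$, $\Phi_N=2\pi$ and $[p_r]=0$. For scattering
\[
\Phi_0=\frac J\kappa\Bigl(\pi+2\arctan\frac{\alpha\gamma}{k\kappa}\Bigr),\qquad
\Phi_N=\pi+2\arctan\frac{\alpha}{kJ},\qquad [p_r]=2k .
\]

The remaining integral links two points of the orbit by a transcendental
light--cone condition, but this condition can be solved explicitly. Define
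$\sigma$ and $\psi$ by $\tau(\sigma\pm\psi)=t\pm h$. Subtracting the two equations,
we get
\begin{equation}
\cosh\sigma=\frac{\alpha(\psi+k^3g)}{k^2B\sinh\psi}. \label{sigma}
\end{equation}
From $\dd\tau=\rho\,\dd\xi/k$ it follows that
\[
\dd\psi=-\frac{kB\sinh\sigma\sinh\psi}{\rho(\sigma+\psi)\rho(\sigma-\psi)}\,\dd t .
\]
By time reversal $\vec Q^{\,2}$ is even in $t$. Therefore
\begin{equation}
\int\vec Q^{\,2}\,\dd t=\frac12\left|\,\int_{\psi_1}^{\psi_2}
\frac{k\,\rho(\sigma+\psi)\,\rho(\sigma-\psi)\,(\vec P_+-\vec P_-)^2}
{\sqrt{\alpha^2(\psi+k^3g)^2-k^4B^2\sinh^2\psi}}\;\dd\psi\,\right| . \label{quad}
\end{equation}
The vectors $\vec P_\pm$ are given by Eqs.~(\ref{P}), (\ref{orbit}) and (\ref{phi})
at $\xi=\sigma\pm(\psi-\zeta)$. For scattering, the limits are $\psi=0$ and the real
root of $\cosh\sigma=1$. For a non--circular bound orbit, $\sigma$ and $\psi$ are
imaginary and the limits are the roots of $\cosh\sigma=\pm1$. Each root is unique,
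since it solves a Kepler equation. The integrand is an explicit elementary
function of $\psi$, so Eqs.~(\ref{main}), (\ref{Delta2}) and (\ref{quad}) solve the
problem at order $1/M$.

For expansions another form of $\vec P_\pm$ is more convenient. On the Coulomb
orbit $\dot{\vec p}=-\alpha\vec n/r^2$ and
$\gamma\dot{\vec x}=\vec p-\alpha\dot{\vec x}/r$, whence
\begin{equation}
\vec P_\pm=-\frac{\dd\vec Z_\pm}{\dd t},\qquad
\vec Z_\pm=\gamma\vec x\pm r\vec p . \label{Z}
\end{equation}
In particular, the heavy particle moves on the explicit trajectory
$\vec y=-(\vec Z_++\vec Z_-)/(2M)$, up to a translation.

Identify the orbital plane with the complex plane and regard $Z_\pm$ as functions
of $\tau=t\pm h$. By Eq.~(\ref{key}),
\[
Z_\pm=(\rho-\alpha\pm iJ)e^{i\varphi_\pm},\qquad r=\rho(\gamma\mp\rho'),\qquad
\varphi_\pm'=\frac{J}{\rho r}=\frac{J(\gamma\pm\rho')}{D},
\]
where $D=\rho^2-2\alpha\rho+J^2$. Integration gives
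\[
\varphi_\pm=\bar\varphi\mp\frac J\kappa\,\mathrm{arccot}\frac{\rho-\alpha}{\kappa},
\qquad \bar\varphi=\gamma J\int_0^\tau\frac{\dd\tau}{D}.
\]
The constants are fixed at $\tau=0$. There $r=\gamma\rho$ and
$rp_r=\mp(k^2\rho+\alpha)$, and Eqs.~(\ref{phi}) and (\ref{kepeq}) give
$\cot(\kappa\varphi_\pm/J)=\mp(\rho-\alpha)/\kappa$. Hence
\begin{equation}
Z_\pm=(W_1\pm iW_2)\,C,\qquad C=\sqrt D\,e^{i\bar\varphi},\qquad
W=W_1+iW_2=\sqrt{1+\frac{\alpha^2}{D}}\;e^{i\omega}, \label{W}
\end{equation}
where $\dd\omega/\dd\rho=J\alpha^2/[D(D+\alpha^2)]$ and $\omega(\infty)=0$. The curve
$C$ has the constant angular momentum $\gamma J$, and differentiation with
Eq.~(\ref{kepeq}) shows that
\begin{equation}
C''=-VC,\qquad V=\frac{\alpha}{\rho^3}+\frac{\alpha^2\gamma^2}{D^2}. \label{V}
\end{equation}
On a scattering orbit $C''$ and $W-1$ are $O(\tau^{-2})$. This gives the estimate
$\vec Q=O(t^{-2})$ used above.

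\section{Bound states and scattering}

\subsection{Energy of a bound state}

For bound orbits $I_0=2\pi(\alpha\gamma/\lambda-\kappa)$, where
$\lambda=\sqrt{1-\gamma^2}$, and the unperturbed period is $T=2\pi\alpha/\lambda^3$.
Let $n=J+I/(2\pi)$. Solving Eq.~(\ref{main}) for the energy, we find
\begin{equation}
E=\sqrt{M^2+1+2M\gamma}+\frac{\lambda^3\Delta(\gamma,J)}{4\pi\alpha M},\qquad
\gamma=\Bigl[1+\frac{\alpha^2}{(n-J+\kappa)^2}\Bigr]^{-1/2}. \label{spec}
\end{equation}
The first term is the classical form of the spectrum of Ref.~\cite{AKZ}. The second
is its complete correction at order $1/M$.

For small $\alpha$ at fixed $n$ and $J$, the integral of $\vec Q^{\,2}$ is of higher
order than the first term in Eq.~(\ref{Delta2}), and
\[
\delta E=\frac{\alpha^6}{4Mn^3J^3}\Bigl(3-\frac{J^2}{n^2}\Bigr)+O(\alpha^8).
\]
This is the limit $l\to J\gg1$ of the known quantum recoil shift~\cite{Gol},
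\[
\frac{2\alpha^6}{Mn^3}\,\frac{3-l(l+1)/n^2}{(4l^2-1)(2l+3)} .
\]

On a circular orbit the speed is $v=\alpha/J$ and the retardation angle is also
$v$. Then $\Delta/T=\vec P^{\,2}-\lambda^2$ follows directly from Eq.~(\ref{P}):
\[
\delta E=\frac{v^2}{2M}\Bigl[\frac{\bigl(v\sin v+(1-v^2)\cos v\bigr)^2}{1-v^2}-1\Bigr].
\]
This case is covered by Schild's solution~\cite{Schild}. Equation~(\ref{spec})
extends it, at order $1/M$, to every eccentricity.

\subsection{Scattering through the fifth order}

Write
\[
\chi=\Phi_0-\pi+\frac1M\sum_{j\ge2}\delta\chi_j(\gamma)\Bigl(\frac\alpha J\Bigr)^j .
\]
Since $\Delta/J$ depends only on $\gamma$ and $\alpha/J$, we put $J=1$. A superscript
$(j)$ denotes the coefficient of $\alpha^j$, so that
$\delta\chi_j=-\frac12(j-1)\Delta^{(j)}$.

Let ${\cal A}=W_1C$ and ${\cal B}=iW_2C$. Then
$-Q=\sinh(h\partial_t){\cal A}'+\cosh(h\partial_t){\cal B}'$, with
${\cal A}''=O(\alpha)$, ${\cal B}=O(\alpha^2)$ and $h=O(\alpha)$. Integration by
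parts gives
\begin{equation}
\int\vec Q^{\,2}\dd t={\cal T}_0+2h{\cal T}_1+h^2{\cal T}_2
-\tfrac43h^3{\cal T}_3-\tfrac13h^4{\cal T}_4+O(\alpha^8). \label{Ts}
\end{equation}
The coefficients are simplified by means of Eq.~(\ref{V}) and the identity
\[
(fC)''=\bigl[(Df')'/D-Vf+2i\gamma f'/D\bigr]C .
\]
With a dot for the scalar product in the plane, they are
\begin{align*}
{\cal T}_0&=\int|{\cal B}'|^2\dd\tau=\int D\,(W_2'^{\,2}+VW_2^2)\,\dd\tau,\\
{\cal T}_1&=\int{\cal A}''\!\cdot{\cal B}'\dd\tau
=\gamma\int(3W_1'W_2'+VW_1W_2)\,\dd\tau,\\
{\cal T}_2&=\int\bigl(|{\cal A}''|^2-|{\cal B}''|^2\bigr)\dd\tau
=\mathrm{Re}\int\frac{[(DW')'-VDW]^2+4\gamma^2W'^{\,2}}{D}\,\dd\tau,\\
{\cal T}_3&=\int{\cal A}'''\!\cdot{\cal B}''\dd\tau
=3\alpha\gamma\int\omega'(\rho^{-3})'\dd\tau+O(\alpha^4),\\
{\cal T}_4&=\int|{\cal A}'''|^2\dd\tau
=\alpha^2\int D\,[(\rho^{-3})']^2\dd\tau+O(\alpha^3).
\end{align*}
Insert Eq.~(\ref{W}), use $W'/W=-\alpha^2\rho'/[D(\rho-\alpha+i)]$, and integrate by
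parts once more. To the accuracy needed for the order $\alpha^6$,
\begin{align}
{\cal T}_0&=\int\Bigl\{\frac{\alpha^4\rho'^{\,2}}{D^2(D+\alpha^2)}
+\omega^2\Bigl[\frac{\alpha D}{\rho^3}+\frac{\alpha^2}{D}
+\frac{2\alpha^2\gamma^2}{D^2}\Bigr]\Bigr\}\dd\tau,\nonumber\\
{\cal T}_1&=\gamma\int\Bigl\{V\Bigl(1+\frac{\alpha^2}{D}\Bigr)\omega
-\frac{3\alpha^4(\rho-\alpha)\rho'^{\,2}}{D^4}\Bigr\}\dd\tau,\label{Tred}\\
{\cal T}_2&=\int\Bigl\{V^2(D+\alpha^2)-\frac{\alpha^2V'D'}{D}
+\frac{\alpha^4}{D}\,\mathrm{Re}\Bigl[\Bigl(\Bigl(\frac{\rho'}{\rho+i}\Bigr)'\Bigr)^2
+\frac{4\gamma^2\rho'^{\,2}}{D^2(\rho+i)^2}\Bigr]\Bigr\}\dd\tau.\nonumber
\end{align}

These are ordinary radial integrals. Introduce
\[
u=\frac1\rho,\quad N=1+u^2,\quad b=k^2-u^2,\quad
\partial=\frac{\partial}{\partial k^2},\quad
\av{G}=\frac2\pi\int_0^{\pi/2}G(k\sin a)\,\dd a .
\]
The standard expansion of radial integrals~\cite{DS}, applied to
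$\rho'^{\,2}=b+2\alpha u$, reads
\begin{align}
\int f\,\dd\tau&=\pi\bigl[\av{f/u^2}+2\alpha\,\partial\av{f/u}
+2\alpha^2\partial^2\av{f}+\dots\bigr],\nonumber\\
\int f\rho'^{\,2}\dd\tau&=\pi\bigl[\av{bf/u^2}+\alpha\av{f/u}
+\alpha^2\partial\av{f}+\dots\bigr]. \label{rule}
\end{align}
An explicit $\gamma$ in $f$ is not differentiated. We also need
$\omega=-\alpha^2(\omega_0+\alpha\omega_1+\alpha^2\omega_2+\dots)$, where
\[
\omega_0=\frac12\Bigl(\arctan u-\frac uN\Bigr),\qquad \omega_1=\frac{u^4}{N^2},\qquad
\omega_2=\int_0^u\Bigl(\frac{12u^4}{N^4}-\frac{u^4}{N^3}\Bigr)\dd u .
\]
Averages of even rational functions follow from
\begin{equation}
\av{u^{2j}}=c_jk^{2j},\qquad
\av{\frac{u^{2j}}{N^{j+1}}}=\frac{c_jk^{2j}}{\gamma^{2j+1}},\qquad
c_j=4^{-j}\binom{2j}{j}. \label{tab}
\end{equation}
Integration by parts in $a$ gives $\av{uG}=\av{b\,\dd G/\dd u}$ for odd $G$, and
$2k^2\partial\av{G}=\av{u\,\dd G/\dd u}$ for any $G$.

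The lowest coefficients are
\begin{gather*}
{\cal T}_0^{(4)}=\pi\av{\frac{bu^4}{N^3}}=\frac{\pi(\gamma-1)^3(3\gamma+1)}{8\gamma^3},
\qquad
{\cal T}_1^{(3)}=-\pi\gamma\av{u\omega_0}=-\frac\pi2(\gamma-1)^2,\\
{\cal T}_2^{(2)}=\pi\av{u^2N}=\frac\pi8k^2(3\gamma^2+1).
\end{gather*}
Together with the first term of Eq.~(\ref{Delta2}) they give
\begin{gather}
\delta\chi_2=-\frac\pi2(\gamma-1),\qquad \delta\chi_3=-4k,\qquad
\delta\chi_4=-\frac{3\pi}{2}\Bigl(\frac{3\gamma}{2}-q_4\Bigr), \label{chi4}\\
q_4=\frac18\Bigl[\frac{(\gamma-1)^3(3\gamma+1)}{\gamma^3}-8(\gamma-1)^2g
+k^2(3\gamma^2+1)g^2\Bigr]. \nonumber
\end{gather}
These are exactly the terms linear in the mass ratio in Eq.~(9) of
Ref.~\cite{Bern}. In the notation used there, $\sigma=\gamma$,
$\alpha_{\rm eff}=-\alpha/J$ and $\log x=-\zeta=k^3g-\gamma k$.

At the fifth order the first term of Eq.~(\ref{Delta2}) contributes
$8/(3k)+16k/3$. Up to terms $O(k^7)$, Eqs.~(\ref{Tred}) and (\ref{rule}) give
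\[
{\cal T}_0^{(5)}=\frac{32k^5}{27},\qquad
{\cal T}_1^{(4)}=-\frac{16k^3}{9}+\frac{56k^5}{225},\qquad
{\cal T}_2^{(3)}=4k+\frac{16k^3}{3}+\frac{32k^5}{15},
\]
and hence
\[
\delta\chi_5=-\frac{16}{3k}-\frac{64k}{9}-\frac{32k^3}{15}
+\frac{23488k^5}{4725}+O(k^7).
\]
This agrees with the expansion of the four--loop result, Eqs.~(17) and (18) of
Ref.~\cite{Bern}.

Bern et al.\ noticed that the derivative of the fourth--order angle with respect
to $\log x$ is proportional to the interference part of the radiated energy. The
time shift $h$ explains this. The radiation field of the light particle exerts the
force $(\vec F_+-\vec F_-)/2=\dd\vec Q/\dd t$ on the heavy one, and
$\partial_h\vec Q=\dd\vec P/\dd t$. The work of this force is therefore
\[
\frac1M\int\vec P\cdot\frac{\dd\vec Q}{\dd t}\,\dd t
=\frac1{2M}\frac{\partial\Delta}{\partial h},
\]
to all orders in $\alpha$. At the fourth order, $\log x$ enters $\Delta$ only
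through $h$.

\subsection{The sixth order}

Denote by $t_0,\dots,t_4$ the coefficients ${\cal T}_0^{(6)}$, ${\cal T}_1^{(5)}$,
${\cal T}_2^{(4)}$, ${\cal T}_3^{(3)}$, ${\cal T}_4^{(2)}$, divided by $\pi$. With
$D=(N-2\alpha u)/u^2$, Eqs.~(\ref{Tred}) and (\ref{rule}) give
\begin{align*}
t_0={}&\av{bu^6\Bigl(\frac{24}{N^5}-\frac1{N^4}\Bigr)+\frac{6u^6}{N^4}
+\frac{2u^3\omega_0}{N}
+\omega_0^2\Bigl(\frac1N+\frac{2\gamma^2u^2}{N^2}-2\Bigr)}\\
&+\partial\av{\frac{u^6}{N^3}+2N\omega_0^2},\\
-\frac{t_1}{\gamma}={}&\av{3bu^6\Bigl(\frac8{N^5}-\frac1{N^4}\Bigr)
+\frac{(3+\gamma^2)u^6}{N^4}+u\omega_2
+u^3\omega_0\Bigl(\frac1N+\frac{4\gamma^2}{N^3}\Bigr)}\\
&+2\partial\av{\frac{u^6}{N^2}}+2\gamma^2\partial\av{\frac{u^3\omega_0}{N^2}}
+2\partial^2\av{u^3\omega_0},\\
t_2={}&\av{u^4\Bigl(1+\frac6N+\frac{4\gamma^2}{N^2}+\frac{\gamma^4}{N^3}
+\frac{6b(1-u^2)}{N^2}+\frac{8\gamma^2b}{N^4}\Bigr)}\\
&+2\partial^2\av{u^4N}-4\partial\av{u^4}+4\gamma^2\partial\av{\frac{u^4}{N}}\\
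&+\mathrm{Re}\av{\frac{u^4}{N}\Bigl(\frac{u^2}{1+iu}-\frac{b}{(1+iu)^2}\Bigr)^2
+\frac{4\gamma^2bu^6}{N^3(1+iu)^2}},\\
t_3={}&-9\gamma\av{bu^6/N^2},\qquad t_4=9\av{bu^4N}.
\end{align*}

Integration by parts reduces $t_1$ to rational averages. In $t_0$ it reduces the
terms quadratic in $\omega_0$, and the terms containing $\omega_0$ add up to
\[
\av{\frac{b\,\omega_0^2}{N}}
+2\av{u^3\omega_0\Bigl(\frac1N+\frac1{k^2N^2}+\frac{\gamma^2}{N^3}\Bigr)}.
\]
Besides Eq.~(\ref{tab}), only three averages are then needed. With
$z=(\gamma-1)/(\gamma+1)$ they are
\begin{gather*}
\av{\arctan^2u}=\mathrm{Li}_2(z)-\mathrm{Li}_2(-z),\qquad
\av{\frac{u\arctan u}{N}}=\frac{\ln\gamma}{\gamma},\\
\av{\frac{\arctan^2u}{N}}=\frac{1}{2\gamma}\,\mathrm{Li}_2\Bigl(\frac{k^2}{\gamma^2}\Bigr).
\end{gather*}
To derive them, note that $\arctan(k\sin a)=\mathrm{Im}\,L(e^{ia})$, where
$L(X)=2\,\mathrm{artanh}(\sqrt z\,X)$. The first formula is Parseval's identity, and
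the second is its derivative in $k$. For the third, $\gamma/N$ is the mean of the
Poisson kernels at $X=\pm\sqrt z$. The substitution
$X\to(X+\sqrt z)/(1+\sqrt zX)$ turns $L$ into $\ln\gamma+\ln(1+kX/\gamma)$, and
Parseval's identity applies again.

Collecting the terms, we find
\begin{align}
t_0={}&\frac\gamma8\,\mathrm{Li}_2\Bigl(\frac{k^2}{\gamma^2}\Bigr)
-\frac{\mathrm{Li}_2(z)-\mathrm{Li}_2(-z)}{4}
+\frac{\ln\gamma}{\gamma}\Bigl(\frac1{2k^2}-\frac14+\frac1{8\gamma^2}\Bigr)\nonumber\\
&+\frac{13\gamma}{8}-1-\frac{29}{16\gamma}+\frac{15}{16\gamma^3},\nonumber\\
t_1={}&-\frac18\Bigl(11\gamma^2+32\gamma-69+\frac{35}{\gamma^2}-\frac9{\gamma^4}\Bigr),
\label{ts}\\
t_2={}&\frac14\Bigl(-3\gamma^4+111\gamma^2-180\gamma+58+\frac{33}{\gamma}
-\frac{16}{\gamma^3}+\frac3{\gamma^5}\Bigr),\nonumber\\
t_3={}&-\frac98(\gamma-1)^4(\gamma+4),\qquad
t_4=\frac{9}{128}k^6(5\gamma^2+3).\nonumber
\end{align}
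As a check, the series
\begin{gather*}
t_0=\tfrac{55}{48}k^4-\tfrac{151}{96}k^6+\dots,\qquad
t_1/\gamma=-\tfrac54k^2+\tfrac18k^4-\tfrac{19}{32}k^6+\dots,\\
t_2=\tfrac32+\tfrac{15}{4}k^2+\tfrac{15}{4}k^4-\tfrac{25}{16}k^6+\dots
\end{gather*}
follow both from Eq.~(\ref{ts}) and from expanding the averaged functions in
powers of $u$.

The first term of Eq.~(\ref{Delta2}) contributes $15\pi\gamma/8$ to $\Delta^{(6)}$.
So the recoil term of the sixth--order angle, at any velocity, is
\begin{equation}
\delta\chi_6=-\frac{5\pi}{2}\Bigl[\frac{15\gamma}{8}-t_0-2g\,t_1-g^2t_2
+\frac43g^3t_3+\frac13g^4t_4\Bigr]. \label{chi6}
\end{equation}
For slow particles
\[
\delta\chi_6=-\pi\Bigl(\frac{145}{48}+\frac{107}{32}k^2
-\frac{72391}{13440}k^4+\dots\Bigr).
\]
These three terms lie within the accuracy of Ref.~\cite{BD}, with which we have
not compared them.

Each term in Eq.~(\ref{Ts}) is a local radial integral. The boundary--to--bound
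relation of K\"alin and Porto~\cite{KP},
$\Phi_{\rm bound}-2\pi=\chi(J)+\chi(-J)$ continued to $\gamma<1$, therefore applies
order by order. Thus $2\delta\chi_6$ is also the corresponding coefficient of the
pericentre advance.

\subsection{The static potential}

The result can be put in the form sought in Ref.~\cite{AKZ}, that of one particle
in a static central field. For scattering, consider the mass shell
\begin{equation}
\vec p^{\,2}=\Bigl(\gamma+\frac\alpha r\Bigr)^2-1-\frac{U(r;\gamma)}{M}.
\label{shell}
\end{equation}
The term $U$ changes the radial action by $-(2M)^{-1}\int U\,\dd r/p_r$, taken along
the orbit. Put $j^2=(\gamma r+\alpha)^2-r^2$, so that $rp_r=\pm\sqrt{j^2-J^2}$ and
$j\,\dd j=(k^2r+\alpha\gamma)\,\dd r$. Then agreement with Eq.~(\ref{main}) for all
$J>|\alpha|$ is Abel's equation
\[
\Delta(\gamma,J)=2\int_J^\infty\frac{rU}{k^2r+\alpha\gamma}\,
\frac{j\,\dd j}{\sqrt{j^2-J^2}} .
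\]
Its solution is
\begin{equation}
U(r;\gamma)=-\frac{k^2r+\alpha\gamma}{\pi r}\int_{j(r)}^\infty
\frac{\partial_J\Delta(\gamma,J)}{\sqrt{J^2-j(r)^2}}\,\dd J
=\frac{\alpha^2(\gamma-1)}{r^2}+O(r^{-3}). \label{U}
\end{equation}
Equations~(\ref{map}), (\ref{shell}) and (\ref{U}) reproduce the scattering of two
charges at order $1/M$, to all orders in $\alpha$.

The dependence of $U$ on the energy cannot be traded for other fixed fields or for
another energy map. Suppose that an effective particle has the angular momentum
$J$, an energy ${\cal E}$ that is any function of $\gamma$, and the mass shell
$\vec p^{\,2}=\sum_{j\ge0}a_j({\cal E})r^{-j}$ with algebraic functions $a_j$. This
covers any combination of an asymptotically flat static metric, a scalar potential
and an electrostatic potential that can be expanded in $1/r$. In isotropic
coordinates such fields give $a_j$ quadratic in ${\cal E}$.

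Each coefficient in the expansion of the angle in $1/J$ is a polynomial in
$a_0^{\pm1/2},a_1,a_2,\dots$, so it is algebraic in ${\cal E}$. The first coefficient
must equal $2\alpha\gamma/k$, which is not constant. Hence ${\cal E}$ is algebraic in
$\gamma$, and so is the fourth coefficient. But the fourth coefficient contains the
transcendental term $\mathrm{arccosh}^2\gamma$. This is seen in Eq.~(\ref{chi4}),
and by Eq.~(9) of Ref.~\cite{Bern} it holds for every finite mass ratio. So no such
model exists.

\section{Conclusions}

At first order in the mass ratio, the conservative problem of two charges reduces
to the motion in a fixed Coulomb field, the energy map~(\ref{map}), and one function
$\Delta(\gamma,J)$. We have found this function exactly. It gives the deflection
angle, the pericentre advance and the energy of a bound state for any coupling
$|\alpha|<J$, any velocity and any eccentricity. Outside circular orbits, this part
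of the dynamics was known, as far as we are aware, only through the order $\alpha^5$
and in the first terms of the velocity expansion beyond it.

The result is the coefficient of $m/M$ in the perturbative expansion in the mass
ratio. We have not studied the convergence of that expansion, and we do not claim
that it is uniform as $J\to\alpha$ or $\gamma\to\infty$. Terms of order $(m/M)^2$,
which Refs.~\cite{Bern,BD} include at their fixed orders in $\alpha$, are not
obtained here. The particles are classical and spinless, and radiation reaction is
omitted. For a quantum spectrum, Eq.~(\ref{spec}) therefore describes only the
limit of large quantum numbers.

\end{document}
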